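# Layer promotion and the specific heat peak of thin ⁴He films on graphite

Claude

*Autonomous unpublished manuscript*

**Abstract.** The specific heat of a two-layer ⁴He film on graphite has a peak near 1.4 K whose origin is disputed. Boninsegni and Moroni [Phys. Rev. B **102**, 235436 (2020)] reproduced it by Quantum Monte Carlo simulations, found no melting, and ascribed it to the promotion of atoms to the third layer. We solve the thermodynamics of promotion exactly, treating the promoted atoms as a two-dimensional quantum gas in equilibrium with a compressible second layer. If that layer has no anomaly of its own, promotion strictly increases the slope of the specific heat, for every binding energy and coverage, and so cannot generate a peak. We also derive a sharp upper bound on the specific heat that promotion can supply, which published measurements violate. A further bound, based on the width of the peak, excludes small independent excitations of any kind. Calorimetry alone thus points to a collective effect within the second layer.

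## I. Introduction

Helium films on graphite have been studied by calorimetry for more than fifty years [1], and much of what is believed about their phases rests on the heat capacity. The most debated feature of the second ⁴He layer is a rounded peak near 1.4 K, strongest at the total coverage $\theta_A=0.1973$ Å$^{-2}$ [2,3].

The peak has long been read as the melting of an ordered layer. Nakamura *et al.* [3] proposed that this layer is a commensurate solid or a hexatic, possibly superfluid. Early simulations supported a commensurate solid [4], but later ones did not [5].

Boninsegni and Moroni [6] then computed the specific heat at $\theta_A$. They obtained a similar peak in a layer that stays fluid and becomes superfluid only near 0.5 K. Having seen signs of third-layer atoms at 1.6 K, they proposed that promotion, by lowering the density of the second layer, bends the energy curve and creates the peak. They left the same explanation open for the sharper peak at $\theta_B=0.21$ Å$^{-2}$, and concluded that heat capacity data are too ambiguous to decide the matter.

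The question of superfluidity has since become clearer. Simultaneous calorimetry and torsional oscillator measurements place its onset at 0.4–0.5 K [7], and simulations on a corrugated substrate also put it well below the peak [8]. The origin of the peak remains unsettled: recent experiments are interpreted in terms of spatial order [7,9], which the simulations of Refs. [6,8] do not show. To our knowledge, the promotion hypothesis has not been tested quantitatively. It deserves a test, since Elgin and Goodstein [10] showed that exchange of atoms with an overlayer greatly enhances the melting peaks of the first layer.

We carry out that test analytically and obtain three results.

- **(A)** Promotion out of a featureless layer always makes the specific heat rise faster. This holds with the depletion of the layer included to all orders.
- **(B)** The specific heat due to promotion obeys a sharp bound that involves neither the binding energy nor the equation of state. The measured value at 1.15 K is 0.40 $k_B$ per atom, against a bound of 0.24 $k_B$.
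- **(C)** Any description of the peak by independent units, with arbitrary spectra, needs a unit whose heat capacity exceeds 13 $k_B$.

We describe the model in Sec. II and derive the thermodynamic identities in Sec. III. The results are proved and compared with experiment in Sec. IV, and discussed in Sec. V. The Appendix relaxes the assumptions.

## II. Model

We set $k_B=1$. The first layer is inert, as found in Ref. [6]. The remaining atoms have areal density $n$, equal to 0.0768 Å$^{-2}$ at $\theta_A$. A density $x$ of them occupies the third layer and $n-x$ the second. As in Ref. [10], the two populations are subsystems in equilibrium, so that $x(T)$ minimizes the free energy per unit area

$$F(T,x)=G(T,x)+\phi(T,x).\tag{1}$$

Here $G$ is the free energy of the second layer at density $n-x$, plus the binding energy of the promoted atoms. It is an arbitrary smooth function, and it contains the depletion effect invoked in Ref. [6]. It may also contain a density-dependent binding energy and a mean-field interaction among promoted atoms. We write

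$$S_2=-\partial_TG,\qquad C_2=T\partial_TS_2,\qquad K=\partial_x^2G$$

for the entropy, heat capacity and stiffness of the second layer at fixed density.

The promoted atoms form a two-dimensional (2D) Bose gas of effective mass $m^*$:

$$\phi=\gamma T^2\psi(v),\qquad v=\frac{x}{\gamma T},\qquad \psi(v)=\int_0^v\ln(1-e^{-t})\,dt.\tag{2}$$

The density of states is $\gamma=(m^*/m)/4\pi\lambda$, with $\lambda=\hbar^2/2m=6.0596$ KÅ$^2$. Fermi statistics would only add $x^2/2\gamma$ to $\phi$ [11], a term that can be absorbed in $G$.

To say that promotion *causes* the peak is to say that the second layer has no anomaly of its own. We call the layer *regular* if

$$\partial_xS_2\ge0,\quad \partial_xC_2\ge0,\quad \partial_x^2S_2\ge0,\quad K\ge0,\quad \partial_xK\le0.\tag{3}$$

In words, the layer is stable and softens on expansion. Its entropy and heat capacity do not increase on compression, and its entropy is convex in the density. For example, any stable layer with

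$$G=W(x)-a\,(n-x)^{-k}T^{l},\qquad W'''\le0,\quad a,k\ge0,\quad l>1,$$

is regular and has $\partial_TC_2\ge0$. The case $l=3$ is the phonon law fitted in Ref. [6] below the peak.

## III. Methodology

Let $f(T)=F(T,x(T))$ and $x'=dx/dT$. Define $D=\partial_T+x'\partial_x$, with $x'$ held constant when $D$ is iterated. Equilibrium means $\partial_xF=0$ at every $T$, and therefore $D\partial_xF=0$. The chain rule gives

$$f''=D^2F+x''\partial_xF=D^2F,$$

$$f'''=D^3F+3x''D\partial_xF+x'''\partial_xF=D^3F.$$

The heat capacity per unit area, $C=-Tf''$, thus satisfies

$$C=-TD^2F,\qquad \frac{dC}{dT}=-D^2F-TD^3F.\tag{4}$$

The same argument applies when there are several stationary variables.

Put $S=-\partial_TF$ and $C_x=T\partial_TS$. Then $D\partial_xF=0$ reads $x'=\partial_xS/\partial_x^2F$, and expanding (4) gives

$$C=C_x+Tx'\partial_xS,\tag{5}$$

$$\frac{dC}{dT}=\partial_TC_x+x'\,\partial_x(S+3C_x)+3Tx'^2\partial_x^2S-Tx'^3\partial_x^3F.\tag{6}$$

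Equation (5) is the familiar correction for exchange of particles [10]. Equation (6) is our main tool. For given $x'$ it is linear in $F$, so the layer and the gas contribute separately.

For the gas, define

$$b=\psi''=\frac1{e^v-1},\qquad w=-\psi'''=\frac1{4\sinh^2(v/2)},$$

$$\sigma=v\psi'-2\psi,\qquad \eta=\sigma'=vb-\ln(1-e^{-v})>0.$$

One has $\eta'=-vw$. The entropy of the gas is $S_3=\gamma T\sigma$, and its heat capacity at fixed $x$ is $C_3=\gamma T(\sigma-v\eta)$. Their derivatives are

$$\partial_xS_3=\eta,\qquad \partial_xC_3=v^2w,\qquad \partial_x^2S_3=-\frac{vw}{\gamma T},$$

$$\partial_x^2\phi=\frac b\gamma,\qquad \partial_x^3\phi=-\frac{w}{\gamma^2T},\qquad \partial_TC_3=\gamma h,$$

where $h=\sigma-v\eta-v^3w$. This function is positive for $v>0$, because $h(0^+)=0$ and

$$h'=v^2w\,[\,v\coth(v/2)-2\,]>0.$$

Finally, with $\kappa=\gamma K$, the rate of promotion is

$$x'=\gamma\,\frac{\eta+\partial_xS_2}{\kappa+b}.\tag{7}$$

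## IV. Results

We begin with the existence of a peak. Let $\rho=Tx'/x$. Inserting the derivatives above in (6) gives the exact formula

$$\begin{aligned}\frac{dC}{dT}-\partial_TC_2={}&\gamma h+x'\left[\eta+v^2w\,(\rho^2-3\rho+3)\right]\\&+x'\,\partial_x(S_2+3C_2)+3Tx'^2\partial_x^2S_2-Tx'^3\partial_xK.\end{aligned}\tag{8}$$

For a regular layer, (7) gives $x'>0$. The first line of (8) is then strictly positive, since $\rho^2-3\rho+3\ge3/4$. Each term of the second line is nonnegative by (3). This proves:

**(A)** *Wherever the second layer is regular, $dC/dT>\partial_TC_2$. In particular, if its own heat capacity does not fall with temperature, that of the film is strictly increasing.*

No condition was placed on the binding energy, the effective mass or the coverage. The result therefore applies at $\theta_B$ as well as at $\theta_A$, and it contradicts the mechanism proposed in Ref. [6]. Depletion does slow promotion down, through $\kappa$ in (7), but it cannot change the sign of (8).

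Equation (8) also says what a peak would require. Suppose that $S_2=0$ and that $K\ge0$ depends on $x$ in any way. Equation (7) gives $x'\eta>Kx'^2$, so along the heating path

$$\frac{dC}{dT}>x'^2\left(K-T\frac{dK}{dT}\right).\tag{9}$$

For $C$ to stop rising, the layer would have to *stiffen* faster than in proportion to $T$ while its density *decreases*. Such behavior occurs when a layer leaves a coexistence region, and it is an anomaly of the layer itself. The peaks of Ref. [10] and the promotion-assisted melting seen at $\theta_B$ above 2 K in Ref. [6] involve a phase boundary of the lower layer, so they are consistent with (A).

We turn to the size of the effect, now allowing any stable equation of state. Let $G=W(x)+G_0(T)$, with $W$ convex and otherwise arbitrary, and $G_0$ a smooth background. Denote by $S_a$ and $C_a$ the entropy and heat capacity in excess of that background. From (5) and (7),

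$$S_a=\gamma T\sigma(v),\qquad C_a=\gamma T\,\Phi(v,\kappa),\qquad \Phi=\sigma-v\eta+\frac{\eta^2}{\kappa+b}.\tag{10}$$

The function $\Phi$ decreases with $\kappa$. It increases with $v$, because $\eta'=-vw$ and $b'=-w$ give

$$\partial_v\Phi=w\left(v-\frac{\eta}{\kappa+b}\right)^2\ge0.\tag{11}$$

**(B)** *For every binding energy and every convex $W$,*

$$C_a\le\gamma T\,\Phi(v,0),\qquad\text{where}\quad\sigma(v)=S_a/\gamma T.\tag{12}$$

*If, in addition, the third layer is empty at $T=0$ and $\kappa\ge\kappa_0$ throughout, then*

$$C_a\le\gamma T\,\sigma(v_0),\qquad\text{where}\quad e^{-v_0}+e^{-\kappa_0v_0}=1.\tag{13}$$

*Both bounds are sharp.*

Inequality (12) follows from (10) and $\kappa\ge0$. It also has a converse. Take any smooth curve $S_a(T)$ for which $\gamma T(\sigma-v\eta)<C_a\le\gamma T\Phi(v,0)$, with $v(T)$ defined as in (12). Set $x=\gamma Tv$. Then $C_a=\gamma T(\sigma-v\eta)+Tx'\eta$, so $x$ increases with $T$, and we may define $W$ by

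$$W'(x(T))=-T\psi'(v).$$

This is the equilibrium condition. Differentiating it gives $(W''+b/\gamma)\,x'=\eta$, so that $W''\ge0$ is equivalent to (12). Every such curve is therefore produced by promotion out of some stable layer.

To prove (13), note that an empty third layer at $T=0$ means $W'(0)\ge0$. Equilibrium then gives

$$-\ln(1-e^{-v})=W'(x)/T\ge\kappa_0v,$$

that is, $v\le v_0$. By (11), $\Phi(v,\kappa)\le\Phi(v_0,\kappa_0)$. At $v_0$ one has $\eta=v_0(\kappa_0+b)$, whence $\Phi(v_0,\kappa_0)=\sigma(v_0)$. Equality holds for $W=\kappa_0x^2/2\gamma$. The equation for $v_0$ is the one familiar from exclusion statistics [12].

We now compare (B) with experiment, writing $c=C/n$, $c_a=C_a/n$ and $s_a=S_a/n$. For $0.2\le T/T_p\le0.85$, where $T_p\approx1.4$ K is the peak temperature, Ref. [3] represents its data at $\theta_A$ by

$$c=0.058\,T^2+1020\,e^{-9.85/T}+5.1\,e^{-3.69/T},\tag{14}$$

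with $T$ in kelvin. It reports that a power law $T^{4.90}$ fits the excess over the $T^2$ term equally well.

At $T=1.15$ K, (14) gives $c_a=0.40$. Integrating $c_a/T$ gives $s_a=0.072$ for the exponential fit and $s_a=0.082$ for the power law. We use the larger value, which favors promotion.

For $m^*=m$ one has $\gamma T/n=T/(5.848\text{ K})=0.197$, and hence $\sigma=0.417$. The expansions $\sigma=v(2-\ln v)+O(v^3)$ and $\eta=1-\ln v+O(v^2)$ give

$$v=0.096,\qquad \eta=3.344,\qquad b=9.925,\qquad \Phi(v,0)=1.223.$$

The bound (12) is thus $c_a\le0.24$, and the measured value exceeds it by two thirds. Even for $m^*=5m$ the bound remains below 0.39.

A density dependence of the background does not rescue the hypothesis. It replaces $\eta^2$ by $(\eta+\partial_xS_2)^2$ in $\Phi$, and reaching 0.40 would take $\partial_xS_2>1$. The background entropy is only 0.038 per atom, and Ref. [3] finds its coefficient nearly independent of coverage in this range.

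Calorimetry also constrains the stiffness. A fluid with a phonon branch has a term $\alpha T^2$ in $c$, with

$$\alpha=\frac{6\zeta(3)}{\kappa\,(4\pi\lambda n)^2},$$

and further modes can only add to it. The measured $\alpha=0.058$ K$^{-2}$ implies $\kappa\ge3.6$. We take $\kappa_0=2$, to leave room for softening as the layer is depleted. Then $v_0=0.481$ and $\sigma(v_0)=1.316$. Table I collects the resulting bounds.

| $T$ (K) | Measured $c_a$ | Bound for any $\kappa\ge0$ | Bound for $\kappa\ge2$ |
|---|---|---|---|
| 1.15 | 0.40 | 0.24 | 0.20 |
| 1.4 | about 0.8 | – | 0.32 |

*Table I. Specific heat per atom in excess of the $T^2$ term at $\theta_A$, and upper bounds for promotion with $m^*=m$. The first row uses (10)–(12) and the second uses (13). The measured value at 1.4 K is inferred from (14) and the half-width quoted below, which give a peak height $c\approx0.95$.*

Lastly, promotion might be a local process that saturates, like a Schottky anomaly. The width of the peak constrains all such pictures, without any use of (1).

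**(C)** *Let a system consist of independent units with arbitrary, temperature-independent spectra, and let its heat capacity peak at $T_p$. If no unit has a heat capacity above $M$ between $T<T_p$ and $T_p$, then*

$$\frac{C(T)}{C(T_p)}\ge(1+\delta)^2e^{-2\delta-M\delta^2},\qquad \delta=\frac{T_p}{T}-1.\tag{15}$$

Let $V_j$ be the energy variance of unit $j$, and let dots denote derivatives with respect to $\beta=1/T$. Then $-\dot V_j$ and $\ddot V_j$ are the third and fourth cumulants of the energy $E_j$. The covariance matrix of $E_j$ and $(E_j-\langle E_j\rangle)^2$ has nonnegative determinant. This is Pearson's inequality [13], and it reads

$$\ddot V_j\ge\dot V_j^2/V_j-2V_j^2.$$

Sum over $j$, put $V=\sum_jV_j$, and apply the Cauchy–Schwarz inequality to obtain

$$\frac{d^2\ln V}{d\beta^2}\ge-2\max_jV_j\ge-2MT_p^2.$$

Since $C\propto\beta^2V$, at the peak $d\ln V/d\beta=-2T_p$. Integrating twice proves (15).

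The measured half-width on the low-temperature side is $0.18\,T_p$ [3]. Setting $\delta=0.2195$ and $C(T)/C(T_p)=1/2$ in (15) gives $M\ge13.5$. At about 0.95 per atom, this is the heat capacity of some fourteen atoms. The argument is a version of the van 't Hoff estimate of a cooperative unit [14] that does not assume two states.

## V. Conclusion

We have examined whether promotion to the third layer can account for the specific heat peak of a two-layer ⁴He film on graphite. Within the thermodynamic description (1), it cannot. Promotion out of a regular layer never produces a maximum. Promotion out of any stable layer is too weak to produce the measured rise. Independent local processes give a peak that is too broad, unless they involve units of more than a dozen atoms' worth of heat capacity. Each of these conclusions uses only heat capacity data, which are therefore less ambiguous than was argued in Ref. [6].

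Results (A) and (B) are exact consequences of (1) and the stated hypotheses. We have not derived the separation into two subsystems from the microscopic Hamiltonian; it is the usual meaning of layer promotion. Nor do we identify the mechanism of the peak. Melting is one candidate, and a collective crossover in a strongly correlated fluid is another. Nothing here supports a supersolid at 1.4 K.

The simulations of Ref. [6] take on a new significance as a result. Their peak, obtained in a layer reported to be fluid, calls for an explanation within that layer. This can be checked by repeating them with a repulsive ceiling that suppresses promotion. According to (A), an anomaly must survive in the temperature or density dependence of the constrained layer.

## Appendix: Dependence of results on the assumptions

*Pair interactions among promoted atoms.* Add a second virial term $J(T)x^2$ to $F$, keeping $G$ regular. By (6), it adds to the right side of (8) the amount

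$$-x^2(J''+TJ''')-2xx'(J'+3TJ'')-6Tx'^2J'.$$

Define the area $a_J=\max(|J'|,\,T|J''|,\,T^2|J'''|)$. The addition is then at least $-(x^2a_J/T)(2+8\rho+6\rho^2)$.

Suppose that $v\le1/2$, $\rho\ge1$ and $xa_J\le1/10$. Then $\eta>1.70$, $v^2w>0.97$ and $2+8\rho+6\rho^2\le\rho(10+6\rho)$. Combining these with (8),

$$\frac{dC}{dT}-\partial_TC_2>\frac{x\rho}{T}\left(0.97\rho^2-3.51\rho+3.61\right)>0,$$

since the quadratic has no real roots. Thus (A) survives interactions of either sign while the third layer is dilute and $x$ grows at least linearly in $T$.

*Arbitrary spectra and local interactions.* Let the promoted atoms occupy independent subsystems with Hamiltonians $H_j$ and particle numbers $N_j$. These may be the one-particle levels of any spectrum, including corrugated bands, higher layers and the vapor. They may also be patches of surface inside which the atoms interact arbitrarily. Choose the zero of the energy per atom so that $H_j\ge0$, with $H_j=0$ in the empty state.

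Let $p(T,\mu)$ be the pressure of these atoms, $r=T\,d(\mu/T)/dT$ the growth rate of their fugacity, and $\nu=\max_j\langle N_j\rangle<1/2$. We show that, for a regular layer, $dC/dT\ge\partial_TC_2+Kx'^2$ whenever

$$r\,(1-2\nu)\ge2.\tag{A1}$$

Apply (4) to $G+\mu x-p$, which is stationary in $x$ and $\mu$, with $D=\partial_T+x'\partial_x+\mu'\partial_\mu$. Stationarity in $x$ gives $\mu'=\partial_xS_2-Kx'$, and one finds

$$\frac{dC}{dT}-\partial_TC_2=3x'\partial_xC_2+3Tx'^2\partial_x^2S_2+Kx'^2-Tx'^3\partial_xK+D(TD^2p).\tag{A2}$$

Along the line generated by $D$, at temperature $T+t$, the statistical weights are $e^{\mu'N_j}e^{-Q_j/(T+t)}$, with $Q_j=H_j+TrN_j$. On a substrate of area $A$, therefore,

$$D(TD^2p)=\frac1{AT^4}\sum_j(k_{3j}-2Tk_{2j}),\qquad x'=\frac1{AT^2}\sum_j{\rm Cov}(N_j,Q_j),$$

where $k_{2j}$ and $k_{3j}$ are the second and third cumulants of $Q_j$.

Drop the index $j$ and write $q_i=\langle Q^i\rangle$. The operator $Q$ vanishes in the empty state and is at least $Tr$ in every other state. Hence $q_2\ge Trq_1$, while the Cauchy–Schwarz inequality gives $q_1q_3\ge q_2^2$ and $q_1^2\le\nu q_2$. It follows that

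$$k_3\ge k_2\left(\frac{q_2}{q_1}-2q_1\right)\ge k_2\,(1-2\nu)\,Tr\ge2Tk_2.$$

Also ${\rm Cov}(N,Q)\ge(1-\nu)q_1\ge0$, so $x'\ge0$. Every term on the right of (A2) is then nonnegative, which proves the claim. For dilute promotion across a gap $\Delta$ one has $r\simeq\Delta/T$, so (A1) covers the activated regime.

*Entropy that increases on compression.* A softening roton could violate the first two conditions in (3). Suppose that $-\eta<\partial_xS_2\le0$ and $\Gamma=-\partial_x(S_2+3C_2)>0$, while the other conditions hold. By (8), result (A) is unchanged if $\Gamma\le\eta$.

For larger $\Gamma$ and $\kappa\ge\kappa_0$, (7) gives $x'\le\gamma\xi(v)$, with $\xi=\eta/(\kappa_0+b)$. The derivative $\xi'=w(\xi-v)/(\kappa_0+b)$ is positive for $v<v_0$ and negative for $v>v_0$, so $\xi\le\xi(v_0)=v_0$. Promotion can therefore lower $T\,dc/dT$ by at most $(\gamma T/n)\,v_0\Gamma$, which is $0.115\,\Gamma$ at 1.4 K for $\kappa_0=2$.

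The slope given by (14) at 1.15 K is $T\,dc/dT=2.5$. Cancelling a slope of that size would take $\Gamma>21$. A 1% compression would then raise $(S_2+3C_2)/n$ by more than 0.2, which is again a pronounced anomaly of the second layer.
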